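\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm,enumitem,times}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{noitemsep,topsep=1pt}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cplx}{{\mathbb C}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\gm}{{\mathbf G}_m}
\newcommand{\Bet}{B_{\text{\'et}}}
\newcommand{\LM}{\mathrm{L}_M}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ul}{\underline}
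\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tel}{Tel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remintro}[thmintro]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{{\bf Product decompositions of split groups in $\aone$-homotopy theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a split, simply connected, almost simple group over an arbitrary field becomes, after localization at an arbitrary odd prime $p$, a product of $p-1$ motivic spaces, obtained by sorting the degrees of its Weyl group modulo $p-1$. Formally real fields, torsion primes and the characteristic of the field are all allowed. For $SL_n$ over a perfect field that is not formally real, the factors are indecomposable iterated fibrations of motivic spheres. We determine exactly when $SL_n$ is $p$-locally the expected product of spheres, and show that over every field it is a product of Stiefel varieties after inverting $(n-1)!$.
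\end{abstract}

\begin{footnotesize}
\setcounter{tocdepth}{2}
\tableofcontents
\end{footnotesize}

\section{Introduction}
Write $Q_{2j-1}=SL_j/SL_{j-1}\simeq{\mathbb A}^j\setminus 0$. Asok, Fasel and Hopkins \cite[Theorem 5.2.1]{AFH} proved a motivic form of a theorem of Serre: if the base field is not formally real, then $SL_n$ is $\aone$-weakly equivalent to $Q_3\times\cdots\times Q_{2n-1}$ after inverting $(n-1)!$. In topology, Serre's theorem is the large-prime case of a decomposition that exists at every prime, due to Mimura--Nishida--Toda \cite{MNT} and Wilkerson \cite{Wi}. Our goal is to establish this decomposition in $\aone$-homotopy theory, for every Dynkin type and over every field. At $p=2$ it has a single factor, so we state it for odd primes.

\begin{thmintro}[See Theorem~\ref{thm:main}]\label{intro:main}
Let $k$ be any field, $p$ any odd prime, and $G$ a split, simply connected, almost simple $k$-group whose Weyl group has degrees $d_1,\ldots,d_\nu$. There is an $\aone$-weak equivalence
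\[
G_{(p)}\simeq\prod_{i\in\Z/(p-1)}\sX_i(G)
\]
whose factors have Voevodsky motives
\[
M(\sX_i(G))\cong\bigotimes_{d_a\equiv i}\bigl(\Zp\oplus\Zp(d_a)[2d_a-1]\bigr).
\]
If $p$ is a torsion prime of $G$, i.e., for $F_4,E_6,E_7,E_8$ at $3$ and $E_8$ at $5$, the formula for the motives is asserted after tensoring with $\Q$.
\end{thmintro}

For the special linear group we can describe the factors and show that the decomposition cannot be improved.

\begin{thmintro}[See Theorems~\ref{thm:fibration} and \ref{thm:sharp}]\label{intro:SL}
Let $n\geq2$.
\begin{enumerate}
\item If $k$ is not formally real, then $\sX_i(SL_n)$ may be taken to be an iterated fibration of the spheres $(Q_{2j-1})_{(p)}$ with $2\le j\le n$ and $j\equiv i \bmod (p-1)$. If $k$ is also perfect, it is not a product of two non-contractible spaces.
\item For any field $k$ and any prime $p$, the spaces $SL_n$ and $Q_3\times\cdots\times Q_{2n-1}$ are $p$-locally equivalent if and only if either $n=2$, or $p\geq n$ and $k$ is not formally real.
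\end{enumerate}
\end{thmintro}

Thus the hypothesis on the field in \cite{AFH} is necessary. It disappears, however, if the spheres are grouped in pairs. Put $V_j=SL_j/SL_{j-2}$.

\begin{thmintro}[See Theorem~\ref{thm:stiefel}]\label{intro:stiefel}
Over any field and for $n\geq3$, after inverting $(n-1)!$ there is an $\aone$-weak equivalence
\[
SL_n\simeq\begin{cases}V_3\times V_5\times\cdots\times V_n& n\text{ odd},\\ V_3\times V_5\times\cdots\times V_{n-1}\times Q_{2n-1}& n\text{ even}.\end{cases}
\]
\end{thmintro}

As in \cite{MNT,Wi}, the factors in Theorem~\ref{intro:main} are cut out by an Adams operation. Sullivan \cite{Su} obtained such operations from the Galois action on \'etale homotopy types. In Section~\ref{s:models} we approximate $BG$ by a colimit of stacks built from roots of unity, on which Galois automorphisms act by $k$-morphisms. The approximation is only an isomorphism on motives. Section~\ref{s:local} shows that this suffices, up to a correction coming from real points. For $E_8$ at $5$ we approximate only the proper Levi subgroups, and assemble them along the Tits building.

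\begin{remintro}
Section~\ref{s:local} rests on \cite{BY,Ba2,ABEH}, and Theorem~\ref{thm:local} is a variant of the Whitehead theorem for motives of Asok--Bachmann--Hopkins \cite{ABH1}. Section~\ref{s:models} adapts Quillen's Brauer lift \cite{Qu} and the subgroup decompositions of Jackowski--McClure--Oliver \cite{JMO} and Dwyer \cite{Dw}. Related computations for finite groups of Lie type and for wreath products are due to Guillot \cite{Gu} and Totaro \cite{To}. Gluing Adams operations over Levi subgroups is familiar for Kac--Moody groups; see \cite{Ki}. Over $\cplx$, the comparison of algebraic and topological vector bundles on even cellular affine varieties announced in \cite{ABH2} suggests another route to type $A$; we do not use it.
\end{remintro}

\begin{remintro}
We prove indecomposability only in type $A$, and at torsion primes we identify the motives of the factors only rationally.
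\end{remintro}

\subsubsection*{Preliminaries/Notation}
Unless a statement says otherwise, $k$ is perfect, and either $k$ is not formally real or $k=\Q$. Every field contains such a subfield, which is formally real only if the field is. Our decompositions therefore pass to all fields by essentially smooth base change.

Spaces are presheaves of spaces on smooth $k$-schemes, and limits and colimits are homotopical. Homotopy sheaves, loop spaces and equivalences refer to the associated motivic spaces. We use Morel's connectivity and Hurewicz theorems, the exactness of contraction, and the fact that $\aone$-localization preserves fiber sequences with simply connected base \cite{Mo,AWW}.

We fix a ring $\Z[1/2]\subset\Lambda\subset\Q$; from Section~\ref{s:models} on, $\Lambda=\Zp$ unless stated otherwise. For a simple space $\sX$, we write $\sX_\Lambda$ for the localization of \cite[\S4.3]{AFH}, which tensors homotopy sheaves with $\Lambda$. We write $M(\sX)\in\mathrm{DM}(k,\Lambda)$ for the motive. An \emph{$M$-equivalence} is a map inverted by $M$, and $\LM$ is the corresponding Bousfield localization. By transfers, $M$-equivalences are detected after a finite separable extension of degree invertible in $\Lambda$. The weight $w$ slice of a Tate motive is denoted $s_w$. The total slice is an exact monoidal functor to graded complexes of modules \cite{HK}.

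The Nisnevich and \'etale classifying spaces of a group $J$ are $BJ$ and $\Bet J$, and $[Z/J]$ is the \'etale quotient stack. Over $\Q$, real and complex realization are denoted $r$ and $c$. Finally, $\Tel(f)$ is the mapping telescope of a self-map $f$.

\section{Motives and locality}\label{s:local}
In this section $G$ is split, semisimple and simply connected. We put $\sG=G_\Lambda$ and $\sY=(BG)_\Lambda$. Since $G$ is $\aone$-connected, $\sY$ is simply connected and $\sG=\Omega\sY$. We show that $\sY$ is $M$-local if $k$ is not formally real, and we measure the failure of this property over $\Q$.

\subsection{Stably local spectra and spaces}
\begin{defn}
An $S^1$-spectrum is \emph{stably local} if it is right orthogonal to every $C$ with $\Sigma^\infty_{\gm}C\otimes\Lambda=0$. A space is \emph{stably local} if it is local for all maps whose $\pone$-suspension spectra are $\Lambda$-local equivalences.
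\end{defn}

Both classes are closed under limits. The stably local spectra form a thick subcategory containing $\Omega^\infty_{\gm}E$ for every $\Lambda$-local $\pone$-spectrum $E$, and their infinite loop spaces are stably local.

\begin{lem}\label{lem:conservative}
Let $C$ be a $\Lambda$-local, bounded below $\pone$-spectrum with $M(C)=0$. If $k$ is not formally real, or if $k=\Q$ and $r(C)=0$, then $C=0$.
\end{lem}
\begin{proof}
Write $C=C^+\oplus C^-$, where $\eta$ is zero on $C^+$ and invertible on $C^-$. A homotopy module killed by $\eta$ comes from $\mathrm{DM}(k)$ \cite{De}. By adjunction, $C^+$ thus has no lowest non-zero homotopy module. The ring $W(k)[1/2]$ acts on $C^-$, and this ring is zero if $k$ is not formally real. Over $\Q$, real realization is an equivalence on the minus part \cite{Ba1}.
\end{proof}

\subsubsection*{Weights of cells}
Let $\mathrm{SH}^{S^1}(d)$ be the localizing subcategory of $S^1$-spectra generated by the $X_+\wedge\gm^{\wedge d}$ with $X$ smooth. Let $\cT(d)$ consist of its $\Lambda$-local, bounded below objects. Let $\cC(d)$ be the localizing subcategory generated by the $(\gm^{\wedge j})_\Lambda$ with $j\geq d$.

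\begin{lem}\label{lem:cells}
If $d\geq1$, and $E\in\cC(d)$ is bounded below with $s_dM(E)=0$, then $E\in\cC(d+1)$.
\end{lem}
\begin{proof}
Let $\lambda$ be the localization killing $\cC(d+1)$. Since contraction is exact, maps from $\Sigma^a\gm^{\wedge j}$ to a connective spectrum vanish for $a<0$. The small object argument then shows that $\lambda$ preserves connective objects and is surjective on their $\bpi_0$.

The quotient $\cC(d)/\cC(d+1)$ is therefore the category of modules over the connective ring $A=\operatorname{End}(\lambda(\gm^{\wedge d})_\Lambda)$, and $E$ gives a bounded below module. Moreover, $\pi_0A$ is a quotient of $(\mathbf K^{MW}_d)_{-d}(k)\otimes\Lambda=GW(k)\otimes\Lambda$. The elements $\langle u\rangle-1=\eta[u]$ factor through $\gm^{\wedge (d+1)}$, so $\pi_0A$ is a quotient of $\Lambda$. The functor $s_dM$ is base change along a ring map $A\to\Lambda$, which must be an isomorphism on $\pi_0$. Such a base change is conservative on bounded below modules.
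\end{proof}

\begin{lem}\label{lem:G}
The $S^1$-suspension spectrum $\Sigma^\infty\sG$ is a compact object of $\cC(2)$.
\end{lem}
\begin{proof}
The strata $B^-wB$ are products of a split torus and an affine space, and have trivial normal bundles. The open stratum contains the identity. By purity, $\Sigma^\infty\sG$ is a compact object of $\cC(1)$. As $G$ has only constant units and $\operatorname{Pic}G=0$, we have $s_1M(G)=0$, and Lemma~\ref{lem:cells} applies.
\end{proof}

\begin{prop}\label{prop:spectra}
The objects of $\cT(3)$ and the compact objects of $\cC(2)$ are stably local. If $k$ is not formally real, then a bounded below object of $\cC(1)$ with zero motive is zero.
\end{prop}
\begin{proof}
Give $\mathrm{SH}^{S^1}(3)$ the $t$-structure generated by the $X_+\wedge\gm^{\wedge3}$. By \cite[Theorem 4.5]{Ba2} and \cite[\S6]{BY}, the functor $\Omega^\infty_{\gm}$ is an equivalence from the heart of the $3$-effective $\pone$-spectra to the heart of this $t$-structure. Connectivity for this $t$-structure agrees with the usual connectivity, because $\Omega^3_{\gm}$ is $t$-exact and is conservative on $\mathrm{SH}^{S^1}(3)$. So an object of $\cT(3)$ is the limit of a Postnikov tower with stably local layers.

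For the compact objects of $\cC(2)$, it remains to treat one sphere of weight $2$. Let $K$ be the sheaf of $K$-theory spectra. The $\Lambda$-localization of $\tau_{\geq2}K$ is stably local, since $K$ and its homotopy sheaves $\Z$ and $\gm$ come from $\pone$-spectra. Put $E_m=\Omega^\infty\Sigma^m\tau_{\geq2}K$, so that $E_0\simeq BSL$ and $E_{m+1}=BE_m$. By Lemma~\ref{lem:G} and the bar filtration, after tensoring with $\Lambda$, each $\Sigma^\infty E_m$ lies in $\cC(2)$ and the cofiber of $\Sigma E_m\to E_{m+1}$ lies in $\cC(4)$. The cofiber of $\Sigma SL_2\to BSL$ lies in $\cC(3)$ by Lemma~\ref{lem:cells}, since $c_2$ restricts to a generator. Hence the cofiber of
\[
\Sigma^\infty\Sigma SL_2\longrightarrow\colim_m\Sigma^{\infty-m}E_m=\tau_{\geq2}K
\]
lies $\Lambda$-locally in $\cT(3)$, and the localized source is stably local.

Finally, a bounded below object of $\cC(1)$ with zero motive lies in $\cT(3)$ by Lemma~\ref{lem:cells}. If $k$ is not formally real, it is orthogonal to itself by Lemma~\ref{lem:conservative}.
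\end{proof}

\subsubsection*{Classifying spaces}
\begin{thm}\label{thm:local}
The space $\sY$ is stably local. If $k$ is not formally real, then $\sY=\LM BG$ and $\sG=\LM G$.
\end{thm}
\begin{proof}
The bar filtration of $\Sigma^\infty\sY$ has quotients $\Sigma^s\sG^{\wedge s}$. So $\Sigma^\infty\sY$ lies in $\cT(2)$, and it is an extension of an object of $\cT(4)$ by a compact object of $\cC(2)$. It is stably local by Proposition~\ref{prop:spectra}.

Apply the Goodwillie tower of the identity \cite{Go} sectionwise to $\sY$, and sheafify. We obtain $P_1=\Omega^\infty\Sigma^\infty\sY$ and fiber sequences
\[
P_j\longrightarrow P_{j-1}\longrightarrow\Omega^\infty\Sigma(\partial_j\wedge\sY^{\wedge j})_{h\Sigma_j},
\]
where $\partial_j$ is a wedge of $(1-j)$-spheres. The stalks of $\sY$ are simply connected. Hence all terms are simply connected, and the connectivity of $\sY\to P_j$ tends to infinity. These assertions survive $\aone$-localization, which also commutes with $\Omega^\infty$ on connected spectra. The spectra occurring for $j\geq2$ lie in $\cT(4)$. Thus each $P_j$ is stably local, and so is their limit $\sY$. The second assertion follows from Lemma~\ref{lem:conservative}.
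\end{proof}

\subsection{A fracture square over $\Q$}
Suppose $k=\Q$. Let $e:\Spec\Q(i)\to\Spec\Q$, and let $\check C=(\Spec\Q(i))_{hC_2}$ be the associated \v{C}ech object. For a motivic space $\sX$ put
\[
\sX^+=\ul{\Map}(\check C,\sX)=(e_*e^*\sX)^{hC_2}.
\]
When $k$ is not formally real we set $\sX^+=\sX$.

Let $r_*$ be right adjoint to $r$. By \cite[Theorem 1.1]{ABEH}, the functor $r_*$ is fully faithful. Moreover, on pointed connected spaces $r_*r$ is given by smashing with the telescope of $\rho:S^0\to\gm$. In particular, it preserves connectedness.

\begin{prop}\label{prop:fracture}
Suppose $k=\Q$.
\begin{enumerate}
\item We have $\sY^+=\LM BG$, $\sG^+=\LM G$ and $\bpi_j\sY^+=(e_*e^*\bpi_j\sY)^{C_2}$.
\item The map $\sY\to\sY^+\times_{r_*r\sY^+}r_*r\sY$ is an equivalence, and likewise for $\sG$.
\item The map $r\sG^+\to c\sG^+\simeq G(\cplx)_\Lambda$ has a retraction. It identifies $\pi_*r\sG^+$ with the invariants of complex conjugation.
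\end{enumerate}
\end{prop}
\begin{proof}
The functor $e_*$ is exact on Nisnevich sheaves and $2$ is invertible, so induction on the Postnikov tower gives the formula for $\bpi_j\sY^+$. The maps $\check C\to\ast$, $\sY\to\sY^+$ and $\sG\to\sG^+$ become equivalences over $\Q(i)$, so they are $M$-equivalences. If $f$ is an $M$-equivalence, then $f\times\check C$ is an $M$-equivalence between spaces with empty real realization. By Lemma~\ref{lem:conservative} and Theorem~\ref{thm:local}, the space $\sY$ is local for $f\times\check C$. Thus $\sY^+$ is $M$-local, which proves (1).

Suppose $f:\sX\to\sX'$ is inverted by $r$. Then $\sX\cup_{\sX\times\check C}(\sX'\times\check C)\to\sX'$ is inverted by both $r$ and $M$, so $\sY$ is local for it. This says that $\sY\to\sY^+$ is right orthogonal to $f$. Let $\sY'$ be the fiber product in (2). The map $\sY'\to\sY^+$ is right orthogonal to all such $f$ by adjunction, and hence so is $\sY\to\sY'$. It therefore suffices to show that $r$ inverts $\sY\to\sY'$.

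A space over a pointed connected base $\sZ$ is the quotient of its fiber by $\Omega\sZ$. Since $r$ preserves colimits and finite products, it preserves fiber products over $\sZ$. Thus $r\sY'=r\sY$. Taking loops gives the statement for $\sG$.

For (3), the composite $\sG^+\to e_*e^*\sG\to\Tel(g\mapsto g\bar g)$ is an equivalence by (1). The functor $e_*$ extends Weil restriction and preserves sifted colimits and motivic equivalences \cite[\S3]{BH}, so $re_*e^*=c$. Now apply $r$.
\end{proof}

\begin{cor}\label{cor:odd}
If $n$ is odd, then $(BSL_n)_\Lambda$ is $M$-local, also for $k=\Q$.
\end{cor}
\begin{proof}
For odd $n$, Harris \cite{Ha} showed that $\pi_*SO(n)[1/2]$ maps isomorphically to the conjugation invariants in $\pi_*SU(n)[1/2]$. Hence $r\sY\to r\sY^+$ is an equivalence, and so is $\sY\to\sY^+$.
\end{proof}

\section{Cyclotomic models for classifying spaces}\label{s:models}
Let $p$ be an odd prime. We construct a space that has the $p$-local motive of $BG$ and carries an evident Adams operation. Sections~\ref{ss:finite} and \ref{ss:BG} contain the computations of motives. Section~\ref{ss:lifts} contains the group theory, and Section~\ref{ss:model} the construction.

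\subsection{Motives of quotient stacks}\label{ss:finite}
Let a finite group $D$ act on a finite \'etale $k$-scheme $Z$, and fix a motive $N$. For a finite $D$-set $S$, put $\Phi(S)=\Hom(M([(S\times Z)/D]),N)$. An equivariant map $\Zp[S]\to\Zp[S']$ defines a finite correspondence between the associated covers of any smooth scheme over $[Z/D]$, naturally in that scheme. Passing to colimits, we see that $\Phi$ is an additive functor on permutation modules, i.e., a cohomological Mackey functor.

\begin{lem}\label{lem:pprime}
If $O\subset D$ is a normal subgroup of order prime to $p$ acting trivially on $Z$, then $[Z/D]\to[Z/(D/O)]$ is an $M$-equivalence.
\end{lem}
\begin{proof}
Let $Q$ be a Sylow $p$-subgroup. Then $\Phi(\ast)$ is the group of stable elements in $\Phi(D/Q)$. Stability is tested on the maps $[Z/Q']\to[Z/Q]$ given by elements $d$ conjugating a subgroup $Q'\subset Q$ into $Q$. Such a map depends only on the image of $d$ in $D/O$. Every such element of $D/O$ lifts to such a $d$, by Sylow's theorem in $QO$. Hence $D$ and $D/O$ have the same stable elements.
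\end{proof}

We write $\cQ_s$ for the set of $s$-simplices in the nerve of a poset $\cQ$.

\begin{lem}\label{lem:sharp}
Let $\cQ$ be a set of $p$-subgroups of $D$ closed under conjugation and $p$-overgroups. Suppose that each $p$-subgroup $Q\notin\cQ$ is centralized by an element $z\notin Q$ of order $p$ acting trivially on $Z$. Then $\colim_s[(\cQ_s\times Z)/D]\to[Z/D]$ is an $M$-equivalence.
\end{lem}
\begin{proof}
The nerve is finite dimensional, so it suffices to show that its Bredon cohomology $H^*_D(\cQ;\Phi)$ is that of a point. By transfer to a Sylow subgroup, a $D$-map that is an equivalence on the fixed points of all $p$-subgroups induces an isomorphism on $H^*_D(-;\Phi)$.

Let $\mathcal O_{\cQ}$ be the category of orbits $D/Q$ with $Q\in\cQ$. Taking stabilizers maps the bar construction $\operatorname{hocolim}_{\mathcal O_{\cQ}}D/Q$ to the nerve of $\cQ$. On fixed points of a $p$-subgroup $Q_0$, this is equivalent to the inclusion $\cQ_{\geq Q_0}\subset\cQ^{Q_0}$, which has the adjoint $Q\mapsto QQ_0$. Thus $H^*_D(\cQ;\Phi)=\lim^*_{\mathcal O_{\cQ}}\Phi$. The same holds for the poset of all $p$-subgroups, which is equivariantly contractible.

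It remains to compare the two higher limits. A functor on the orbit category of all $p$-subgroups that is concentrated on one orbit $D/Q$ has no non-zero limits or higher limits, provided an element of order $p$ of $N_D(Q)/Q$ acts trivially on its value \cite[Lemma 5.4, Proposition 6.1(ii)]{JMO}. For $Q\notin\cQ$, the element $z$ acts as the identity on $[Z/Q]$. So the orbits outside $\mathcal O_{\cQ}$ may be discarded.
\end{proof}

\subsubsection*{Wreath products}
In the rest of this subsection the coefficients are $\F_p$. Call a motive \emph{good} if it is a sum of motives $\F_p(b)[2b-\epsilon]$ with $b\geq0$, finitely many for each $b$, and with $\epsilon\geq0$ bounded. Such a sum is also a product, since the connectivity $b-\epsilon$ tends to infinity. For example, in characteristic different from $p$, the Gysin sequence shows that $M(\Bet\mu_{p^N})$ is good. Its cohomology is free over $H^{**}(k)[v]$ on $1$ and a class $u$ of bidegree $(1,1)$. Restriction from $\mu_{p^{N+1}}$ to $\mu_{p^N}$ preserves $v$ and kills $u$, and $\colim_NM(\Bet\mu_{p^N})=M(B\gm)$.

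\begin{lem}\label{lem:wreath}
Let $J$ be obtained from a group $J_0$ by iterating products and the operation $-\wr C_p$.
\begin{enumerate}
\item If $k$ contains a primitive $p$-th root of unity and $J_0=\mu_{p^N}$, then $M(\Bet J)$ is good.
\item If $\operatorname{char}k=p$ and $J_0=\gm$, then $M(BJ^\circ)\to M(\Bet J)$ is a split epimorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f:E_d\to S_d$ run through the usual approximations to the universal $C_p$-torsor \cite[\S4.2]{MV}. There are symmetric monoidal norm functors $N_f:\mathrm{DM}(E_d)\to\mathrm{DM}(S_d)$ that extend Weil restriction and preserve sifted colimits. They are compatible with base change and with norms of motivic spectra \cite[\S14.1]{BH}. The construction works with $\F_p$-coefficients: the norm of a finite correspondence is \'etale locally an external product, so it respects congruences modulo $p$.

Let $\mathbb D(A)$ be the colimit over $d$ of the $k$-motives underlying $N_f(A_{E_d})$. Then $\mathbb DM(\Bet J)=M(\Bet(J\wr C_p))$. For a sum $A=\bigoplus A_\alpha$ of shifted Tate twists, the distributive law \cite[\S5]{BH} gives
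\[
\mathbb D(A)=\bigoplus_\alpha\mathbb D(A_\alpha)\oplus\bigoplus A_{\alpha_1}\otimes\cdots\otimes A_{\alpha_p},
\]
where the second sum runs over the free $C_p$-orbits of $p$-tuples. The Thom isomorphism gives $\mathbb D(\F_p(b)[2b-\epsilon])=\mathbb D(\F_p[-\epsilon])(pb)[2pb]$.

Now $N_f(\F_p[\epsilon])$ is the complex of Artin motives given by the cells of the $C_p$-sphere $(S^\epsilon)^{\wedge p}$. There is one fixed cell, in dimension $\epsilon$, and there are free cells in dimensions $\epsilon+1,\ldots,p\epsilon$. Dualizing and passing to $k$, we get a triangle
\[
C\longrightarrow\mathbb D(\F_p[-\epsilon])\longrightarrow M(\Bet C_p)[-\epsilon]\longrightarrow C[1],
\]
where $C$ is a finite sum of motives $\F_p[-j]$ with $\epsilon<j\leq p\epsilon$. The last map consists of cohomology classes of weight $0$, so it vanishes on the reduced motive of $\Bet C_p$. Hence $\mathbb D(\F_p[-\epsilon])$ is the sum of $\widetilde M(\Bet C_p)[-\epsilon]$ and finitely many $\F_p[-j]$ with $\epsilon\leq j\leq p\epsilon$. In case (1) we have $C_p\cong\mu_p$, so $\mathbb D$ preserves good motives.

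In case (2), the space $\Bet C_p=[\mathbf G_a/\mathbf G_a]$ is contractible by Artin--Schreier theory. So if all summands of $A$ have $\epsilon=0$, the same holds for $\mathbb D(A)$, and $A^{\otimes p}\to\mathbb D(A)$ is a split epimorphism. Both assertions follow by induction.
\end{proof}

\begin{lem}\label{lem:injective}
Suppose $k$ contains a primitive $p$-th root of unity. Let $J'\subset J$ be finite \'etale $k$-groups such that $M(\Bet J')$ and $M(\Bet J)$ are retracts of good motives. If restriction from $J(\bar k)$ to $J'(\bar k)$ is injective on mod $p$ group cohomology, then $H^{**}(\Bet J)\to H^{**}(\Bet J')$ is injective.
\end{lem}
\begin{proof}
Both modules are projective over $H^{**}(k)=(K^M_*(k)/p)[\tau]$. Over $\bar k$ they are thus $\tau$-torsion free, and inverting $\tau$ gives group cohomology. So the map is injective over $\bar k$. Filter both modules by the powers of $K^M_{>0}(k)$. The filtrations are finite in each weight, and the associated graded map is the map over $\bar k$ tensored with $K^M_*(k)/p$.
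\end{proof}

\subsection{The motives of $BG$ and $G$}\label{ss:BG}
Let $G$ be a pinned split reductive group over $\Z$, with torus $T$, Borel subgroup $B$, Weyl group $W$ and cocharacter lattice $X_*$. Recall that $p$ is not a \emph{torsion prime} if $CH^*(BT)\to CH^*(G/B)$ is $p$-locally surjective. The next result is essentially well known.

\begin{prop}\label{prop:BG}
Use coefficients $\kappa=\Q$ or, if $p$ is not a torsion prime, $\kappa=\Zp$ or $\F_p$.
\begin{enumerate}
\item The map $M(BG)\to M(\Bet G)$ is an isomorphism.
\item The motive $M(BG)$ is a sum of motives $\kappa(w)[2w]$. The ring $H^{2*,*}(BG)$ is a polynomial subring of $H^{2*,*}(BT)$ on generators $c_a$ of weights $d_a$. If $\kappa$ is a field, it is the ring of $W$-invariants.
\item The products of the classes $x_a=\Omega c_a$ give an isomorphism $M(G)\cong\bigotimes_a(\kappa\oplus\kappa(d_a)[2d_a-1])$.
\end{enumerate}
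\end{prop}
\begin{proof}
The base change of $BG\to\Bet G$ along a torsor $E\to X$ is the \v{C}ech object of $E\to X$. Each fiber of $E$ has a closed point of degree invertible in $\kappa$ \cite{Gr}. Nisnevich locally on $X$, this point extends to a finite flat multisection, since $E$ is smooth over $X$. The multisection contracts the \v{C}ech complex of sheaves with transfers. This proves (1).

By the Leray--Hirsch theorem, $M(BT)\cong M(BG)\otimes M(G/B)$. Thus $M(BG)$ is a summand of $M(BT)$, and $S=H^{2*,*}(BT)$ is free of rank $|W|$ over $C=H^{2*,*}(BG)$. If $\kappa$ is a field, then $W$ acts faithfully on $S$, because $p$ is odd. So $C$ and $S^W$ have the same fraction field, and they are equal by faithful flatness. By flat descent $C$ is regular, hence polynomial, and its Poincar\'e series determines the weights of the generators. For $\kappa=\Zp$, lift generators from $\F_p$.

Let $\mathcal A(\sX)$ be the graded $E_\infty$-algebra of motivic cochains. Leray--Hirsch gives $\mathcal A(G/T)=\mathcal A(BT)\otimes_{\mathcal A(BG)}\mathcal A(k)$, and the Gysin sequence gives $\mathcal A(G)=\mathcal A(G/T)\otimes_{\mathcal A(BT)}\mathcal A(k)$. So $\mathcal A(G)=\mathcal A(k)\otimes_{\mathcal A(BG)}\mathcal A(k)$. The Tor spectral sequence starts with the exterior algebra over $H^{**}(k)$ on the permanent cycles $x_a$, and therefore degenerates. Since $M(G)$ is a compact Tate motive, (3) follows.
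\end{proof}

\subsection{Unitary lifts of $p$-subgroups}\label{ss:lifts}
\begin{defn}
We call $G$ \emph{$p$-admissible} if $p$ is not a torsion prime and there is a standard Levi subgroup $L_0$, with derived group $SL_m$ for some $m\geq1$, such that
\begin{enumerate}
\item the index of $\Sigma_m$ in $W$ is prime to $p$, and
\item the $\Sigma_m$-module $X_*\otimes\Zp$ is the sum of the permutation module $\Zp^m$ and a trivial module.
\end{enumerate}
\end{defn}

\begin{ex}\label{ex:admissible}
The groups $GL_m\times\gm^{s}$, $Sp_{2m}$, $Spin_{2m+1}$ and $Spin_{2m}$ are $p$-admissible for every odd $p$. If $p\nmid|W|$, we may take $m=1$.

The pairs $(E_6,5)$, $(E_7,5)$, $(E_7,7)$ and $(E_8,7)$ are admissible with $m=p$. Indeed, $p^2\nmid|W|$, and a standard subsystem $A_{p-1}$ lies in a subsystem $A_p$. The root lattice of $A_p$ is the permutation module of $\Sigma_p$. It has discriminant $p+1$, so it is $p$-locally an orthogonal summand of $X_*$.

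The same argument, applied in the lattice of $E_8$, shows that every proper standard Levi subgroup of $E_8$ is $5$-admissible. Here one uses that the order of its Weyl group is not divisible by $25$, and is divisible by $5$ only if its diagram contains $A_4$.
\end{ex}

Assume that $G$ is $p$-admissible. Put $R_N=\Z[1/p,\mu_{p^N}]$ and $R=\bigcup R_N\subset\cplx$, with Galois groups $A_N=(\Z/p^N)^\times$ and $A=\Z_p^\times$. If $u\in R$ satisfies $u\bar u=1$, then $u$ is a unit at the unique prime above $p$. So $u\in\pm\mu_{p^\infty}$, by Kronecker's theorem.

\begin{lem}\label{lem:unitary}
Let a finite $p$-group $P$ act on $R^m$ by unitary monomial matrices, and suppose that $\cplx^m$ is multiplicity free. Then the representation is conjugate under $SU_m(R)$ to a block sum of irreducible unitary monomial representations that depends only on its character.
\end{lem}
\begin{proof}
For a linear character $\chi$ of $H\subset P$, let $e_\chi\in R[P]$ be the associated idempotent. Give $R[P]e_\chi$ the hermitian form induced from $R[P]$. A Gauss sum is a unit $g\in R$ with $g\bar g=p$, so scaling a form by a power of $p$ does not change its isometry class. Thus $R^m$ is an orthogonal sum of lattices $R[P]e_\chi$.

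Each irreducible representation of $P$ has the form $\cplx[P]e$, where $e=e_{\chi_0}$ for a character $\chi_0$ of some subgroup $H_0$. Fix one such presentation for each. Suppose $\cplx[P]e$ occurs in $\cplx[P]e_\chi$. After conjugating $e$, which does not change the isometry class of $R[P]e$, we have $ee_\chi\neq0$. By irreducibility $ee_\chi e=te$, with $t>0$. Comparing coefficients of $1$ gives $t=|H\cap H_0|/|H|$, a power of $p$. So right multiplication by $e_\chi$, suitably scaled, is an isometric embedding $R[P]e\to R[P]e_\chi$.

Non-isomorphic constituents have orthogonal images. The sum of these embeddings is therefore a square matrix $u$ over $R$ with $u^*u=1$. The size of each block is a power of $p$, so we can arrange $\det u=1$ by scaling one block.
\end{proof}

Let $\theta$ be the Chevalley involution of $G$, and put
\[
U=\{g\in G(R):\theta(\bar g)=g\}.
\]
The group $A$ acts on $U$. The group $U$ contains $SU_m(R)$, the group $T_\infty=\bigcup T_N$ with $T_N=X_*\otimes\mu_{p^N}$, and the finite Tits group $\widetilde W\subset G(\Z)$. Also $T(R)\cap U=X_*\otimes(\pm\mu_{p^\infty})$. Realize a Sylow $p$-subgroup $W_p$ of $\Sigma_m$ by permutation matrices in $SL_m$. Put $S_N=T_N\rtimes W_p$ and $S=\bigcup S_N$.

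Choose an odd prime $q$ that is a primitive root modulo $p^2$. Then $\F_{(N)}=R_N/q$ is a field with Galois group $A_N$ over $\F_q$. Put $\F=R/q$, $\Gamma_N=G(\F_{(N)})$ and $\Gamma=G(\F)$, and write $g\mapsto g_q$ for reduction. Reduction embeds $S_N$ in $\Gamma_N$, as a Sylow $p$-subgroup by the order formula.

Let $\cP'$ be the poset of finite $p$-subgroups of $\Gamma$ whose connected centralizer in $G$ is a torus. Let $\cP$ be the poset of finite subgroups of $U$ that are conjugate into $S$ and whose connected centralizer in $G$ is a torus. For $P$ in either poset, let $L(P)$ be the centralizer of this torus.

\begin{prop}\label{prop:fusion}
The following statements hold.
\begin{enumerate}
\item A finite subgroup $P\subset S$ lies in $\cP$ if and only if $P_q\in\cP'$.
\item Every member of $\cP$ is $U$-conjugate to a group $P$ that normalizes $T$ and for which $L(P)$ is a standard Levi subgroup of $L_0$ with connected center $C_G(P)^\circ$. We call such a $P$ \emph{standard}.
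\item Suppose $P,P'\in\cP$ and $\gamma\in\Gamma$ conjugates $P_q$ to $P'_q$. Then some $u\in U$ conjugates $P$ to $P'$ and has $u_q^{-1}\gamma$ central in $L(P_q)$.
\item For $P\in\cP$, reduction is injective on $N_U(P)$.
\end{enumerate}
\end{prop}
\begin{proof}
Lift the image of $P\subset S$ under $L_0\to PGL_m$ to a finite $p$-group $\widetilde P$ of unitary monomial matrices. In characteristic $0$ or $q$, the group $C=C_G(P)^\circ$ is reductive with Lie algebra $\mathfrak g^P$. It contains the maximal central torus $Z(L_0)^\circ$, so if $C$ is a torus then $C\subset L_0$. In turn, $C\subset L_0$ if and only if $(\mathfrak g/\mathfrak l_0)^P=0$, and in that case $C=Z(L_0)^\circ\cdot C_{SL_m}(\widetilde P)^\circ$. Thus $C$ is a torus if and only if $(\mathfrak g/\mathfrak l_0)^P=0$ and $\widetilde P$ is multiplicity free. These are conditions on characters, which proves (1). Applying Lemma~\ref{lem:unitary} to $\widetilde P$ proves (2). It also shows that, for standard $P$, the derived group of $L=L(P)$ is a product of groups $SL_{m_j}$, with $m_j$ a power of $p$ and $P$ irreducible in each block.

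For (3), assume $P$ and $P'$ standard. The element $\gamma$ conjugates $L$ to $L(P')$. By conjugacy of split maximal tori, $\gamma=w_ql$ with $w\in\widetilde W$ and $l\in L(\F)$. Replace $P'$ by $P''=w^{-1}P'w\subset N_L(T)$. Conjugation by $l$ defines an isomorphism $\alpha:P\to P''$.

Let $P_j$ and $P''_j$ be the inverse images in $SL_{m_j}$ of the images of $P$ and $P''$ in $PGL_{m_j}$. They are finite irreducible $p$-groups of unitary monomial matrices, and $l$ induces a character-preserving isomorphism between them. By Lemma~\ref{lem:unitary}, this isomorphism is conjugation by some $u_j\in SU_{m_j}(R)$. Put $u=\prod u_j$. By Schur's lemma, $u_q^{-1}l$ is central in $L$. For $x\in P$, the elements $uxu^{-1}$ and $\alpha(x)$ have the same reduction, and they differ by an element of $Z(L)(R)\cap U\subset T(R)\cap U$. Reduction is injective on this last group, so they are equal.

For (4), let $P$ be standard and let $u\in N_U(P)$ have trivial reduction. Then $u$ centralizes $P$, so it normalizes the torus $Z(L)^\circ$. It acts trivially on this torus because $u_q$ does, so $u\in L$. Conjugation by $u$ multiplies $P_j$ by a character with values in $\mu_{p^\infty}$. This character has trivial reduction and is therefore trivial. By Schur's lemma $u\in Z(L)(R)\cap U$, whence $u=1$.
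\end{proof}

\subsection{Construction of the models}\label{ss:model}
\begin{thm}\label{thm:model}
Let $G$ be split reductive, and let $\ell$ be an odd integer prime to $p$. For each $p$-admissible standard Levi subgroup $L\subseteq G$, there are a space $\sB_L$ with an endomorphism $\psi$ and a factorization
\[
BT\longrightarrow\sB_L\longrightarrow\Bet L
\]
of the standard map, in which the second map is an $M$-equivalence. The maps $BT\to\sB_L$ and $\sB_L\to B(L/L^{\mathrm{der}})$ intertwine $\psi$ with the $\ell$-th power maps. All of these data are functorial for inclusions of Levi subgroups.
\end{thm}

In the proof, the notation of Section~\ref{ss:lifts} refers to $L$. An $M$-equivalence can be recognized by using the coefficients $\F_p$ and $\Q$ separately.

\begin{proof}[Proof when $\operatorname{char}k=p$]
Put $\sB_L=\Bet(T\rtimes\widetilde W)$ and $\psi(t,w)=(t^\ell,w)$. Let $h=\Hom(C,M(-))$, for a compact motive $C$ with coefficients in $\F_p$ or $\Q$. The composite $h(BT)_W\to h(\sB_L)\to h(\Bet L)$ is bijective by Proposition~\ref{prop:BG}. It thus suffices to show that $h(BT)\to h(\sB_L)$ is onto. Rationally this follows by transfer.

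Modulo $p$, transfer allows us to replace $\widetilde W$ by $W_p$. By admissibility, there is a $W_p$-equivariant isogeny $\gm^m\times\gm^s\to T$ of degree prime to $p$. Twist it by a $W_p$-torsor over a henselian local scheme. It is then bijective on $H^1$, as both groups are killed by $|W_p|$, and it is a $p$-local isomorphism on $H^0$. So the isogeny induces a stalkwise $\Zp$-homology equivalence on $\Bet(-\rtimes W_p)$. We conclude by Lemma~\ref{lem:wreath}(2).
\end{proof}

\begin{proof}[Proof when $\operatorname{char}k\neq p$]
The schemes $Z_N=\Spec(k\otimes R_N)$ form an $A$-torsor over $k$. Twisting by it turns a discrete $A$-set $X$ into an \'etale sheaf $\ul X$. Since $A$ is abelian, $\ell\in A$ acts naturally on $\ul X$. The inclusion $U\subset L(R)$ descends to a homomorphism $\ul U\to L$, which identifies $\ul T_N$ with $T[p^N]$. Put
\[
\sB'_L=\colim_s[\ul{\cP}_s/\ul U].
\]
This space maps to $\Bet L$, and we let $\psi$ be the action of $\ell$ on it.

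\emph{Step 1: reduction $\sB'_L\to\Bet\ul\Gamma$ is an $M$-equivalence.} By Sylow's theorem and Proposition~\ref{prop:fusion}(1),(3), the map $\cP_s/U\to\cP'_s/\Gamma$ is bijective. Fix a chain in $\cP_s$ whose largest member $P$ is standard, and let $C$ be the center of $L(P)$. For large $N$, let $D_N$ be the stabilizer of the chain in $(U\cap L(R_N))\rtimes A_N$. Let $D'_N$ be the stabilizer of its reduction in $\Gamma_N\rtimes A_N$. The corresponding summand of $[\ul\cP_s/\ul U]\to[\ul{\cP}'_s/\ul\Gamma]$ is the colimit of the maps $[Z_N/D_N]\to[Z_N/D'_N]$.

By Proposition~\ref{prop:fusion}(4), $D_N$ embeds in $D'_N$. The group $C(\F)$ has finite index in $N_\Gamma(P_q)$, and an open subgroup of $A$ fixes $P$ pointwise. Applying Proposition~\ref{prop:fusion}(3) to finitely many coset representatives, we get $D'_N=D_N\cdot C(\F_{(N)})$ for large $N$. The $p$-primary part of $C(\F_{(N)})$ lies in $D_N$, and its prime-to-$p$ part $O_N$ is normal in $D'_N$. So both $D_N$ and $D'_N$ surject onto $D'_N/O_N$ with kernels of order prime to $p$. By Lemma~\ref{lem:pprime}, the map $[\ul\cP_s/\ul U]\to[\ul{\cP}'_s/\ul\Gamma]$ is an $M$-equivalence.

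Next, we apply Lemma~\ref{lem:sharp} to $\Gamma_N\rtimes A_N$ acting on $Z_N$, with $\cQ$ the set of $p$-subgroups $Q$ such that $Q\cap\Gamma_N\in\cP'$. If $Q\notin\cQ$, then the connected centralizer of $Q\cap\Gamma_N$ is reductive and non-abelian. The semilinear action of $Q$ descends it to a group $H$ over the fixed field $\F'$ of $Q$. This field contains $\mu_p$, and $H(\F')$ centralizes $Q$. Since $H$ is quasi-split, it contains a copy of $SL_2$ or $PGL_2$. So $H(\F')$ has a non-central element $z$ of order $p$, and such an element cannot lie in $Q$. The lemma therefore applies. The map $Q\mapsto Q\cap\Gamma_N$ is an equivariant deformation retraction of $\cQ$ onto the poset of members of $\cP'$ contained in $\Gamma_N$. Letting $N$ grow completes Step 1.

\emph{Step 2: $\sB'_L\to\Bet L$ is an isomorphism on mod $p$ motives.} We may assume $\mu_p\subset k$. Put $M_N=M(\Bet\ul\Gamma_N)$. Step 1 provides compatible maps $f_N:M_N\to M(\Bet L)$. For large $a$, the group $T_a$ is a vertex of $\cP$ fixed by $T_\infty$, $\widetilde W$ and $A$. Using this vertex, we see that $f_N$ restricts to the standard map on $\Bet\ul T_N$.

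By transfer, $M_N$ is a retract of $M(\Bet\ul S_N)$, which is good by admissibility and Lemma~\ref{lem:wreath}(1). We claim that $H^{**}(M_N)\to H^{**}(\Bet\ul T_N)$ is injective. By Lemma~\ref{lem:injective}, this is a statement about group cohomology. The cohomology of $J\wr C_p$ is detected on $J^p$ and $J\times C_p$ \cite[Proposition 3.1]{Qu}. Hence that of $S_N$ is detected on subgroups $T_N^E\times E$, with $E\subset W_p$ elementary abelian. The orbits of $E$ divide $SL_m$ into blocks, and a block diagonal element of $SL_m(\F_{(N)})$ diagonalizes $E$. This element commutes with $T_N^E$, because $T_N^E$ lies in the torus $(T^E)^\circ$, the module $X_*\otimes\Zp$ being a permutation module. So $T_N^E\times E$ is conjugate into $T_N$, and the claim follows.

A class in $H^{**}(M_{N+1})$ restricts on $\Bet\ul T_N$ to a $W$-invariant polynomial in the classes $v$, since the classes $u$ are killed. By the claim and Proposition~\ref{prop:BG}, its restriction to $M_N$ lies in the image of $f_N^*$. Moreover, $f_N^*$ is injective. Both $M_{N+1}$ and $M(\Bet L)$ are retracts of products of shifted Tate twists. So $M_N\to M_{N+1}$ factors as $g_Nf_N$ for some $g_N$, and $f_{N+1}g_N=\mathrm{id}$. Thus $\colim M_N\cong M(\Bet L)$.

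\emph{Step 3: functoriality and the rational correction.} Choose $a$ so large that every standard Levi subgroup $L$ is the connected centralizer of $Z(L)^\circ[p^a]$ in $G$. Replace $\cP$ by its subposet of groups containing $Z(L)^\circ[p^a]$. Multiplication by this central subgroup is an equivariant deformation retraction, so $\sB'_L$ is unchanged. With this definition, $L\subset L'$ gives an inclusion of posets and an inclusion of groups $U$.

Using the vertex $T_a$, define $\sB_L$ as the pushout of
\[
\sB'_L\longleftarrow(\Bet\ul T_\infty)_{h\widetilde W}\longrightarrow(BT)_{h\widetilde W}.
\]
The element $\ell\in A$ acts on $T_\infty$ by the $\ell$-th power and fixes $\widetilde W$, so $\psi$ extends to $\sB_L$. Characters of $L$ send $U$ to $\pm\mu_{p^\infty}$, where $\ell\in A$ also acts by the $\ell$-th power, and they are trivial on $\widetilde W$. All the asserted compatibilities thus hold strictly.

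Modulo $p$, the right-hand map above is an isomorphism on motives, so Step 2 applies to $\sB_L$. Rationally, the left and middle terms have the motive of a point, by transfer and Step 1. Hence $M(\sB_L)_\Q=(M(BT)_\Q)_W=M(\Bet L)_\Q$.
\end{proof}

\section{Applications}\label{s:applications}
We first turn the models into self-maps of localized groups, and then split the groups into generalized eigenspaces. We close with the finer results on $SL_n$.

\subsection{Self-maps of localized groups}
Let $G$ be split, simply connected and almost simple, and let $\ell$ be an odd integer prime to $p$.

For a connected reductive $\Q$-group $J$, the group $\operatorname{Gal}(\bar\Q/\Q)$ acts on the $p$-completion $BJ(\cplx)^\wedge_p$. The action is natural in $J$ and compatible with the action on the discrete group $J(\bar\Q)$ \cite{Su,Fr}. Fix an element $\sigma$ of an inertia group at $p$ that acts on $\mu_{p^\infty}$ by the $\ell$-th power. If $J$ is unramified at $p$, then $\sigma$ acts on $H^{2d}(BJ(\cplx);\Q_p)$ by $\ell^d$, as one sees on a maximal torus.

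\begin{prop}\label{prop:selfmap}
Suppose $p\geq5$. There is a pointed self-map $\varphi$ of $\sG^+$ with $\varphi^*x_a=\ell^{d_a}x_a$ for all $a$. Here the coefficients are $\Q$ for $(E_8,5)$ and $\Zp$ otherwise. If $k=\Q$, the $p$-completion of $c(\varphi)$ is homotopic to $\Omega\sigma$.
\end{prop}
\begin{proof}
If $G$ is $p$-admissible, then $\sY^+=\LM\sB_G$ by Theorems~\ref{thm:local} and \ref{thm:model} and Propositions~\ref{prop:fracture} and \ref{prop:BG}. Restriction to $BT$ shows that $\psi^*c_a=\ell^{d_a}c_a$, and we put $\varphi=\Omega\psi$. For $SL_n$ we use instead the fiber of $\sB_{GL_n}\to B\gm$. It inherits $\psi$, and it maps to $BSL_n$ by an $M$-equivalence, by the Gysin sequence. By Example~\ref{ex:admissible}, only $(E_8,5)$ remains.

In that case, let $I$ run over the proper subsets of the set $\Delta$ of simple roots, with Levi and parabolic subgroups $L_I\subset P_I$. Put $\sZ=\colim_IBL_I$. By Theorem~\ref{thm:model}, $\psi$ acts on $\LM\sZ\simeq\LM\colim_I\sB_{L_I}$. Let $\pi:\LM\sZ\to\sY^+$ be the natural map. The fiber of $\sZ\to BG$ is the building
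\[
X=\colim_IG/L_I\simeq\colim_IG/P_I.
\]

The motives $M(G/P_I)$ are sums of Tate motives indexed by Schubert classes. The class of $w\in W$ survives in $G/P_I$ exactly when $I$ misses the descent set $D(w)$. So $w$ contributes to $M(X)$ the homology of the poset of proper subsets of $\Delta$, relative to the subposet of those meeting $D(w)$. If $\emptyset\neq D(w)\neq\Delta$, this subposet is contractible, via $I\supseteq I\cap D(w)\subseteq D(w)$. Hence only the identity and the longest element contribute, and $\widetilde M(X)=\Zp(120)[247]$.

Define $X_0\to X$ by replacing the term $G/B$ with the complement of a rational point other than the base point. This removes the class of the longest element, so $X_0\to\ast$ is an $M$-equivalence. The orbit map $G\to X$ factors through $G/P_I$ for any non-empty $I$, and hence through $X_0$. The fiber $\mathscr F$ of $\pi$ is $M$-local, so the composite $G\to X\to\mathscr F$ is null. This composite is also $G\to\Omega\sY^+\to\mathscr F$. Therefore $G\to\sG^+$ lifts to a map $s:G\to\Omega\LM\sZ$. Let $\varphi$ be the extension of $\Omega\pi\circ\Omega\psi\circ s$ to $\LM G=\sG^+$.

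Since $\widetilde M(X)$ has weight $120$, the map $\sZ\to BG$ is an isomorphism on cohomology in weights less than $120$. As $d_a\leq30$, restriction to $BT$ shows that $\psi^*\pi^*c_a=\ell^{d_a}\pi^*c_a$ rationally. Thus $\varphi^*x_a=\ell^{d_a}x_a$.

Finally, let $k=\Q$. The functor $c$ takes $M$-equivalences to $\Zp$-homology equivalences. The space $c(\sB'_L)$ is the Borel construction $\cP_{hU}$, and it maps to $c(\sB_L)$ by a mod $p$ homology equivalence. The map $\cP_{hU}\to BL(\bar\Q)$ is natural in $L$ and strictly intertwines $\psi$ and $\sigma$. So in each case the map from the realized model to $BG(\cplx)^\wedge_p$ intertwines $\psi$ and $\sigma$ up to homotopy, which gives the last assertion. For $SL_n$ we argue in $GL_n$, of which $SL_n$ is a retract as a space.
\end{proof}

\subsection{Splittings of split groups}
Let $\varphi$ be a pointed self-map of a connected group object, and let $f=\sum a_jt^j\in\Z[t]$. Write $f(\varphi)$ for the self-map $g\mapsto\prod_j\varphi^j(g)^{a_j}$. It acts as $f(\varphi_*)$ on homotopy sheaves. It acts as $f(\varphi^*)$ on primitive eigenvectors in cohomology, and on the indecomposables of any cohomology theory with a K\"unneth isomorphism. Let $\mathcal S\subset\Z[t]$ be the set of products of monic polynomials that are irreducible modulo $p$.

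\begin{prop}\label{prop:algebraic}
Let $p$ be odd. There are a primitive root $\ell$ modulo $p$, a pointed self-map $\varphi$ of $\sG=G_{(p)}$, and a polynomial $g\in\mathcal S$ divisible by all the $t-\ell^{d_a}$, such that
\begin{enumerate}
\item $\varphi^*x_a=\ell^{d_a}x_a$, with coefficients $\Q$ if $p$ is a torsion prime and $\Zp$ otherwise;
\item $g(\varphi)$ acts locally nilpotently on the homotopy sheaves of $\sG$.
\end{enumerate}
\end{prop}
\begin{proof}
If $p=3$, take $\ell=-1$, the Chevalley involution $\varphi=\theta$, and $g=t^2-1$. If $p\geq5$, choose an odd primitive root $\ell$ and start from the map $\varphi$ of Proposition~\ref{prop:selfmap}.

Suppose $k$ is not formally real. The algebra $\bigoplus_{j,w}\Hom(s_wM(G),\F_p(w)[j])$ is connected and finite dimensional. Choose $g\in\mathcal S$ that is divisible by the $t-\ell^{d_a}$ and annihilates $\varphi^*$ on its indecomposables. Then $g(\varphi)$ acts nilpotently on the finitely many mod $p$ slices of $\widetilde M(G)$. It acts as zero on $\widetilde M(G)_\Q$, by Proposition~\ref{prop:BG}(3). So $\widetilde M(\Tel g(\varphi))=0$, and $\Sigma^\infty\Tel g(\varphi)=0$ by Lemma~\ref{lem:G} and Proposition~\ref{prop:spectra}. The telescope has abelian $\bpi_1$, so it is contractible by the Hurewicz theorem. This is (2).

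Now let $k=\Q$. The previous paragraph over $\Q(i)$, together with Proposition~\ref{prop:fracture}(1), gives $g$ for which the telescope of $g(\varphi)$ on $\sG^+$ is contractible. The same then holds on $r\sG^+$. We must lift $\varphi$ to $\sG$.

The group $J=G^\theta$ is connected and reductive over $\Z[1/2]$, and $K=J(\real)$ is maximal compact in $G(\real)$. Thus $r\sG=K_{(p)}$. The action of $\sigma$ on $H^*(BJ(\cplx);\Q_p)$ is defined over $\Q$. By the arithmetic square, there is a self-map $\varphi_K$ of $K_{(p)}$ whose completion is $\Omega\sigma$. Let $\iota:K\to G(\cplx)$ be the inclusion. By Proposition~\ref{prop:selfmap}, the maps $c(\varphi)\iota$ and $\iota\varphi_K$ are homotopic after $p$-completion. Since $K$ is a finite complex, they are homotopic as maps to $G(\cplx)_{(p)}$ \cite{Su}. By Proposition~\ref{prop:fracture}(3), the map $r\sG\to r\sG^+$ therefore intertwines $\varphi_K$ and $r(\varphi)$. Proposition~\ref{prop:fracture}(2) now provides a self-map of $\sG$ covering $\varphi$, and it satisfies (1).

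The telescope argument, applied to singular cohomology, gives $g'\in\mathcal S$ with $\Tel g'(\varphi_K)$ contractible. The real points of a smooth variety have the homotopy type of a finite complex. So $gg'$ acts locally nilpotently on the homotopy sheaves of $\sG^+$, $r_*r\sG^+$ and $r_*r\sG$. By the Mayer--Vietoris sequence, it does so on those of $\sG$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a split, simply connected, almost simple group over any field, and let $p$ be an odd prime. Then $G_{(p)}\simeq\prod_{i\in\Z/(p-1)}\sX_i(G)$, and the classes $x_a$ with $d_a\equiv i$ induce an isomorphism
\[
M(\sX_i(G))\otimes\kappa\cong\bigotimes_{d_a\equiv i}\bigl(\kappa\oplus\kappa(d_a)[2d_a-1]\bigr).
\]
Here $\kappa=\Q$ if $p$ is a torsion prime of $G$, and $\kappa=\Zp$ otherwise.
\end{thm}
\begin{proof}
By base change, we may assume our standing hypothesis on $k$. Take $\ell$, $\varphi$ and $g$ from Proposition~\ref{prop:algebraic}. Write $g=\prod_ig_i$, where for $i\neq0$ the polynomial $g_i$ collects the factors congruent to $t-\ell^i$ modulo $p$, and $g_0$ collects the rest. The $g_i$ are monic and pairwise coprime modulo $p$, hence pairwise comaximal in $\Zp[t]$. Put
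\[
\sX_i(G)=\Tel\bigl((g/g_i)(\varphi)\bigr).
\]
By the Chinese remainder theorem, each homotopy sheaf $\mathbf A$ of $\sG$ is the product of the sheaves $\mathbf A[(g/g_i)^{-1}]$. So $\sG\to\prod_i\sX_i(G)$ is an equivalence.

The map $(g/g_i)(\varphi)$ multiplies $x_a$ by $(g/g_i)(\ell^{d_a})$. This number is a unit of $\Zp$ if $d_a\equiv i$, and is zero otherwise. The formula for the motive follows from Proposition~\ref{prop:BG}(3).
\end{proof}

\subsection{The special linear group}
For $SL_n$ we index the classes by weight, so that $x_j$ is the loop map of the $j$-th Chern class for $2\leq j\leq n$. In this case Proposition~\ref{prop:BG}(3) holds with integral coefficients \cite{Pu}.

\subsubsection*{The structure of the factors}
\begin{thm}\label{thm:fibration}
Let $k$ be any field that is not formally real, let $p$ be odd, and fix $n$. The decompositions of the groups $SL_m$ with $m\leq n$ can be chosen compatibly with the inclusions. If $m\not\equiv i \bmod (p-1)$, then $\sX_i(SL_{m-1})\to\sX_i(SL_m)$ is an equivalence. If $m\equiv i$, there is a fiber sequence
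\[
\sX_i(SL_{m-1})\longrightarrow\sX_i(SL_m)\longrightarrow(Q_{2m-1})_{(p)}.
\]
\end{thm}
\begin{proof}
We may assume $k$ perfect. Apply Theorem~\ref{thm:model} to the Levi subgroups $L=GL_m\times\gm^{n-m}$ of $GL_n$, and take fibers over $B(L/L^{\mathrm{der}})$. This gives compatible self-maps $\varphi$ of the $(SL_m)_{(p)}$. Using one polynomial $g$ for all $m$, we obtain compatible decompositions.

The factors are retracts of $M$-local spaces. For $m\not\equiv i$, the map between them is an $M$-equivalence, hence an equivalence. For $m\equiv i$, it follows that the fiber of $\sX_i(SL_{m-1})\to\sX_i(SL_m)$ is the entire fiber $\Omega(Q_{2m-1})_{(p)}$ of $(SL_{m-1})_{(p)}\to(SL_m)_{(p)}$. Since $\sX_i(SL_m)$ is connected, the displayed sequence is a fiber sequence.
\end{proof}

\subsubsection*{Optimality}
The next lemma adapts a classical $K$-theory argument.

\begin{lem}\label{lem:kummer}
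Let $k$ be any perfect field, $p$ any prime, and $f$ a pointed self-map of $(SL_n)_{(p)}$. Then $f^*x_j=\lambda_j(f)x_j$ for some $\lambda_j(f)\in\Zp$. If $j\equiv j' \bmod (p-1)$, then $\lambda_j(f)\equiv\lambda_{j'}(f)\bmod p$.
\end{lem}
\begin{proof}
Since $H^{a,b}(k)=0$ for $a>b$ and for $b<0$, the group $H^{2j-1,j}(SL_n)$ is generated by $x_j$.

Let $\mathcal L$ be the tautological bundle on ${\mathbb P}^{n-1}$ and let $v=c_1(\mathcal L)$. Letting $z\in\gm$ act on a line and trivially on a complement, and then correcting the determinant, defines a map $\gm\wedge{\mathbb P}^{n-1}\to SL_n$. Its class in $K_1$ is $[z](\mathcal L-1)$. The class of its composite with $f$ lies in $[z]\cdot\widetilde K_0({\mathbb P}^{n-1})_{(p)}$, so it has the form $[z]\sum_ua_u\mathcal L^u$ with $a_u\in\Zp$. The classes $x_j$ are additive on $K_1$, and $x_j([z]\mathcal L^u)=\pm u^{j-1}[z]v^{j-1}$ with a sign depending only on $j$. Hence $\lambda_j(f)=\sum_ua_uu^{j-1}$, and the congruence follows from Fermat's little theorem.
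\end{proof}

\begin{thm}\label{thm:sharp}
Let $n\geq2$.
\begin{enumerate}
\item If $k$ is any perfect field and $\sX_i(SL_n)\simeq\sX'\times\sX''$, then one of the two factors has the motive of a point. If $k$ is not formally real, that factor is contractible.
\item For any field $k$ and any prime $p$, we have $(SL_n)_{(p)}\simeq\prod_{j=2}^n(Q_{2j-1})_{(p)}$ if and only if either $n=2$, or $p\geq n$ and $k$ is not formally real.
\end{enumerate}
\end{thm}
\begin{proof}
The two factors define idempotent self-maps $e'$ and $e''$ of $(SL_n)_{(p)}$ with null composite. The numbers $\lambda_j(e')$ vanish for $j\not\equiv i$. By Lemma~\ref{lem:kummer}, those with $j\equiv i$ are all $0$ or all $1$, and likewise for $e''$. So one of the idempotents kills every $x_j$, and the corresponding factor has zero reduced motive. If $k$ is not formally real, that factor is $M$-local, hence contractible.

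For (2), sufficiency is \cite[Theorem 5.2.1]{AFH} together with $SL_2=Q_3$. For necessity, suppose first that $p<n$, and pass to $\bar k$. The projection onto $Q_3$ would have $\lambda_2=1$ and $\lambda_{p+1}=0$, contrary to Lemma~\ref{lem:kummer}. Suppose next that $n\geq3$ and $k$ is formally real. Then $(Q_5)_{(p)}$ would be an $h$-space. Real realization at an ordering \cite{ABEH} would make $S^2_{(p)}$ an $h$-space, which it is not.
\end{proof}

\subsubsection*{Stiefel varieties}
\begin{thm}\label{thm:stiefel}
Let $k$ be any field, $n\geq3$ and $\Lambda=\Z[1/(n-1)!]$. Then $SL_n$ is $\Lambda$-locally equivalent to the product of the varieties $V_j$ with $3\leq j\leq n$ and $j$ odd, times $Q_{2n-1}$ if $n$ is even.
\end{thm}
\begin{proof}
We may assume that $k$ is a prime field. For $j\geq3$, Suslin matrices give maps $S_j:Q_{2j-1}\to SL_j$ whose projection to $Q_{2j-1}$ has as its degree a hyperbolic form of rank $(j-1)!$. For $j\leq n$, this projection is a $\Lambda$-local equivalence over fields that are not formally real \cite[\S5.1]{AFH}.

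Let $j$ be odd with $5\leq j\leq n$. The map
\[
Q_{2j-1}\times Q_{2j-3}\longrightarrow V_j,\qquad(x,y)\longmapsto S_j(x)S_{j-1}(y),
\]
is a map of fibrations with base $Q_{2j-1}$ and fiber $Q_{2j-3}$. So it is a $\Lambda$-local equivalence over $k(\sqrt{-1})$, and therefore an $M$-equivalence over $k$. It factors through $SL_j$, so its composite with the classifying map $V_j\to(BSL_{j-2})_\Lambda$ is null. The target is $M$-local by Corollary~\ref{cor:odd}, so the classifying map is itself null. Thus $SL_j\to V_j$ has a section after localization, and $(SL_j)_\Lambda\simeq(V_j\times SL_{j-2})_\Lambda$. Since $V_3=SL_3$, this settles the case of odd $n$.

For even $n$, we need a map $Q_{2n-1}\to SL_n$ whose projection to $Q_{2n-1}$ is a $\Lambda$-local equivalence. In positive characteristic $S_n$ is such a map. Over $\Q$, consider the composite
\[
\delta:S^{2n-1,n}\xrightarrow{\ \rho\ }S^{2n,n+1}\longrightarrow\Omega Q_{2n+1}\longrightarrow SL_n.
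\]
Its complex realization is null, and its real realization is the clutching map of the tangent bundle of $S^n$. So the degree of its projection has rank $0$ and signature $\pm2$. For the pointwise product $S_n\cdot\delta$, the degree then has rank $(n-1)!$ and signature $\pm2$. It is a unit of $GW(\Q)\otimes\Lambda\cong\Lambda\times\Lambda$. Hence $(SL_n)_\Lambda\simeq(Q_{2n-1}\times SL_{n-1})_\Lambda$.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{ABEH}
\bibitem[ABEH]{ABEH} A. Asok, T. Bachmann, E. Elmanto, M. J. Hopkins, \emph{Unstable motivic and real-\'etale homotopy theory}, arXiv:2501.15651.
\bibitem[ABH1]{ABH1} A. Asok, T. Bachmann, M. J. Hopkins, \emph{On $\pone$-stabilization in unstable motivic homotopy theory}, arXiv:2306.04631.
\bibitem[ABH2]{ABH2} A. Asok, T. Bachmann, M. J. Hopkins, \emph{Algebraic vs.\ analytic: a survey}, arXiv:2607.26190.
\bibitem[AFH]{AFH} A. Asok, J. Fasel, M. J. Hopkins, \emph{Localization and nilpotent spaces in $\aone$-homotopy theory}, Compos. Math. 158 (2022).
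\bibitem[AWW]{AWW} A. Asok, K. Wickelgren, B. Williams, \emph{The simplicial suspension sequence in $\aone$-homotopy}, Geom. Topol. 21 (2017).
\bibitem[Ba1]{Ba1} T. Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. 154 (2018).
\bibitem[Ba2]{Ba2} T. Bachmann, \emph{The zeroth $\pone$-stable homotopy sheaf of a motivic space}, arXiv:2003.12021.
\bibitem[BH]{BH} T. Bachmann, M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).
\bibitem[BY]{BY} T. Bachmann, M. Yakerson, \emph{Towards conservativity of $\gm$-stabilization}, Geom. Topol. 24 (2020).
\bibitem[De]{De} F. D\'eglise, \emph{Orientable homotopy modules}, Amer. J. Math. 135 (2013).
\bibitem[Dw]{Dw} W. G. Dwyer, \emph{Sharp homology decompositions for classifying spaces of finite groups}, Proc. Sympos. Pure Math. 63 (1998).
\bibitem[Fr]{Fr} E. M. Friedlander, \emph{\'Etale homotopy of simplicial schemes}, Ann. of Math. Stud. 104 (1982).
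\bibitem[Go]{Go} T. G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003).
\bibitem[Gr]{Gr} A. Grothendieck, \emph{Torsion homologique et sections rationnelles}, S\'eminaire Chevalley (1958), expos\'e 5.
\bibitem[Gu]{Gu} P. Guillot, \emph{Chow rings and cobordism of some Chevalley groups}, arXiv:math/0403413.
\bibitem[Ha]{Ha} B. Harris, \emph{On the homotopy groups of the classical groups}, Ann. of Math. 74 (1961).
\bibitem[HK]{HK} A. Huber, B. Kahn, \emph{The slice filtration and mixed Tate motives}, Compos. Math. 142 (2006).
\bibitem[JMO]{JMO} S. Jackowski, J. McClure, B. Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions I, II}, Ann. of Math. 135 (1992).
\bibitem[Ki]{Ki} N. Kitchloo, \emph{Stability phenomena for Kac--Moody groups}, arXiv:2602.08175.
\bibitem[MNT]{MNT} M. Mimura, G. Nishida, H. Toda, \emph{Mod $p$ decomposition of compact Lie groups}, Publ. RIMS 13 (1977).
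\bibitem[Mo]{Mo} F. Morel, \emph{$\aone$-algebraic topology over a field}, Lecture Notes in Math. 2052 (2012).
\bibitem[MV]{MV} F. Morel, V. Voevodsky, \emph{$\aone$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).
\bibitem[Pu]{Pu} O. Pushin, \emph{Higher Chern classes and Steenrod operations in motivic cohomology}, $K$-Theory 31 (2004).
\bibitem[Qu]{Qu} D. Quillen, \emph{The Adams conjecture}, Topology 10 (1971).
\bibitem[Su]{Su} D. Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. 100 (1974).
\bibitem[To]{To} B. Totaro, \emph{The motive of a classifying space}, Geom. Topol. 20 (2016).
\bibitem[Wi]{Wi} C. Wilkerson, \emph{Self-maps of classifying spaces}, Lecture Notes in Math. 418 (1974).
\end{thebibliography}
\end{footnotesize}
\end{document}
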